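# The Optimal Sample Complexity of Incentivized Exploration with Linear Contexts

Claude

*Autonomous unpublished manuscript*

**Abstract.** In incentivized exploration, a principal learns by recommending actions to self-interested agents. For linear bandits on the $d$-dimensional unit ball, Schiffer and Sellke showed that an incentive-compatible algorithm can collect $\lambda$ units of information in every direction within $\lambda L\cdot\mathrm{poly}(d)$ rounds. Here $e^{-L}$ is a lower bound on the prior mass of half-spaces near the origin. We prove that, with the other parameters of their assumption fixed, the worst-case sample complexity is
$$\Theta\big(d\lambda+L\min\{d,L^{1/3}\}\big).$$
We also obtain polynomial bounds for every well-rounded convex action set that is smooth at the prior-optimal action. For well-conditioned log-concave priors with variance of order $1/d$, we find the sharp rate $\Theta(d\lambda+d^3)$ and give an exactly incentive-compatible algorithm with Bayesian regret $O(d^3+d\sqrt T)$.

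## 1 Introduction

A platform that learns from its users needs some of them to try options that look inferior. Each user bears the cost of such an experiment, while later users receive the benefit. If the platform can only give advice, it must use its private knowledge of past outcomes to make that advice worth following.

This is the *incentivized exploration* problem of [KMP14, CH18]. Mansour, Slivkins and Syrgkanis [MSS20] showed how to hide exploration among rounds of exploitation. For independent arms, Sellke and Slivkins [SeSl23] reduced the problem to collecting initial data, after which Thompson sampling is incentive compatible. Recent work relaxes the assumptions on agents' beliefs and information [RBR26, CCS26].

For linear bandits, Sellke [Sel23] gave a similar reduction, along with a polytope on which collecting the initial data takes exponential time. Schiffer and Sellke [SS25] then showed that polynomial time suffices on the Euclidean ball, and suggested that the same should hold for other smooth bodies. To our knowledge theirs is the best known bound. We determine the optimal rate on the ball and prove the extension to smooth bodies.

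### 1.1 Our Results

An unknown vector $\theta\in\mathbb R^d$ is drawn from a known prior $\mu$ with mean $m$. In round $t$ the algorithm chooses $A_t$ from a compact convex set $\mathcal A$ and observes
$$R_t=\langle A_t,\theta\rangle+w_t,$$
where the $w_t$ are independent standard Gaussians. A *best response* to $z\in\mathbb R^d$ is a maximizer of $\langle\cdot,z\rangle$ over $\mathcal A$.

**Definition 1.1.** An algorithm is *Bayesian incentive compatible* (BIC) if, for every $t$, the action $A_t$ is almost surely a best response to $\mathbb E[\theta\mid A_t]$.

Following [Sel23], *$\lambda$-spectral exploration* by time $T$ means $\sum_{t\le T}A_t^{\otimes2}\succeq\lambda I$. Let $T^*(\mu,\lambda)$ be the least $T$ at which some BIC algorithm achieves this almost surely. We always take $\lambda\ge1$. The following assumption is that of [SS25], and the stated ranges of the constants are only a normalization.

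**Assumption 1.2.** There are $c_d,c_{\rm v}\in(0,1]$, $\epsilon_d\in(0,1/e]$ and $K\ge1$ such that, for every unit vector $v$:

1. $\mathbb P(\langle v,\theta\rangle\ge c_d)\ge\epsilon_d$;
2. $\mathrm{Var}\langle v,\theta\rangle\ge c_{\rm v}$;
3. $\mathbb P(|\langle v,\theta\rangle|\ge x)\le2e^{-x^2/K^2}$ for all $x>0$.

Write $L=\log(1/\epsilon_d)$ and let $B$ be the unit ball. For fixed $K,c_d,c_{\rm v}$, the analysis in [SS25, Section 3] gives $T^*=O(d^{10}\lambda L)$ on $B$. Our main result is the following pair of bounds.

**Theorem 1.3.** If $\mathcal A=B$ and Assumption 1.2 holds, then
$$T^*(\mu,\lambda)\le\Big(\frac{2K}{c_dc_{\rm v}}\Big)^{O(1)}\Big(d\lambda+L\min\{d,L^{1/3}\}\Big).$$

**Theorem 1.4** (Proof in Appendix F)**.** There are absolute constants $K_0,c_0>0$ with the following property. For every $d\ge2$ and $\epsilon_d\le c_0$, some prior $\mu$ satisfies Assumption 1.2 with $K=K_0$ and $c_d=c_{\rm v}=c_0$, and on $\mathcal A=B$ has
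$$T^*(\mu,\lambda)\ge c_0\Big(d\lambda+L\min\{d,L^{1/3}\}\Big)\quad\text{for all }\lambda\ge1.$$
This remains true if exploration need only succeed with probability $1/2$.

Taking traces shows that $d\lambda$ rounds are needed even without incentives. The second term is the price of incentives. It does not depend on $\lambda$, and it stops growing with $d$ once $d$ exceeds $L^{1/3}$.

In the log-concave examples of [SS25, Proposition 1.5], $c_{\rm v}$ is of order $1/d$ rather than constant. We obtain the sharp rate there too.

**Theorem 1.5** (Proof in Appendix G)**.** Let $\mathcal A=B$ and fix $\beta\ge1$. Suppose that $|m|\le\beta$ and that $\mu$ has density $e^{-V}$ with $\beta^{-1}dI\preceq\nabla^2V\preceq\beta dI$. Then $T^*(\mu,\lambda)=O_\beta(d\lambda+d^3)$. For $\mu=N(e_1,I/d)$ we have $T^*(\mu,\lambda)=\Omega(d\lambda+d^3)$.

**Beyond the ball.** In the exponential lower bound of [Sel23], the prior-optimal action is a corner. It turns out that smoothness is needed only at this one point.

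**Assumption 1.6.** For some $r\in(0,1]$ we have $rB\subseteq\mathcal A\subseteq B$, and some best response $a_*$ to $m$ lies in a closed ball of radius $r$ contained in $\mathcal A$.

**Theorem 1.7.** Under Assumptions 1.2 and 1.6,
$$T^*(\mu,\lambda)\le\Big(\frac{2K}{c_dc_{\rm v}r}\Big)^{O(1)}\Big(d\lambda+L\min\{d,L\}\Big).$$

### 1.2 Additional Notation

We write $|\cdot|$ for the Euclidean norm and $\Pi_S$ for orthogonal projection onto $S$. Unless stated otherwise, $c$, $C$ and $O(\cdot)$ involve only absolute constants. The symbol $\lesssim$ hides a factor $(2K/(c_dc_{\rm v}r))^{O(1)}$. The ball satisfies Assumption 1.6 with $r=1$.

Condition 3 gives $\mathbb E|\langle v,\theta\rangle|\le2K$ for unit $v$, so $|m|\le2K$. Fix $\tau>0$ such that every $X=\langle v,\theta-m\rangle$ with $|v|=1$ satisfies
$$\mathbb E\big[X^2\mathbf 1\{|X|>1/\tau\}\big]\le c_{\rm v}/2,\qquad\text{and put }\kappa=\tau c_{\rm v}/8.\tag{1}$$
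Condition 2 forces $\tau^2\le2/c_{\rm v}$, so $\kappa\le1$. Condition 3 allows $\tau=c/(K\sqrt{\log(2K/c_{\rm v})})$. We use this value everywhere except in Appendix G.

### 1.3 Outline

Section 2 describes the algorithm and the main ideas. Section 3 states four propositions and deduces Theorems 1.3 and 1.7. Section 4 discusses regret and open questions. The remaining proofs are in the appendices.

## 2 Algorithm and Technical Overview

### 2.1 Algorithm Sketch

All incentive constraints are checked with the following form of [SS25, Lemma 2.1].

**Lemma 2.1** (Proof in Appendix B)**.** Let $\psi$ be a function of the past and of private randomness. If $A_t$ is a function of $\psi$ and a best response to $\mathbb E[\theta\mid\psi]$, then round $t$ is BIC.

The algorithm of [SS25] finds one new direction on a rare event, amplifies it by repeated doubling, and starts again. We use both of these ideas, but we find all directions on a single rare event and amplify once. There are four phases.

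1. Construct a rare event on which the conditional mean of $\theta$ is nearly zero.
2. Inside that event, measure every direction.
3. Amplify this information until the posterior mean can be moved by $\Omega(\kappa)$ in any direction.
4. Hide a fixed exploration schedule among exploitation rounds, as in [MSS20].

### 2.2 Initial Exploration

We describe rare events by their unnormalized conditional probabilities.

**Definition 2.2.** A *trial* of length $T$ consists of deterministic actions $a_1,\dots,a_T$ and *weights* $g_0=1,g_1,\dots,g_{T-1}$. Its *observations* are $Y_t=\langle a_t,\theta\rangle+w_t$. Each $g_t$ is a function of $Y_1,\dots,Y_t$ bounded between two positive constants, and $a_{t+1}$ is a best response to $\mathbb E[\theta g_t]$. The *cost* of the trial is
$$\Gamma=\sum_{t=1}^{T-1}\log\|g_t/g_{t-1}\|_\infty+\log\|1/g_{T-1}\|_\infty .$$
The trial is *spanning* if $\sum_ta_t^{\otimes2}\succeq I$. It is *balanced* if its last weight $g$ satisfies $|\mathbb E[\theta g]|<\frac\kappa2\inf g$.

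To *play* a weight $g$ is to append a round with weight $g$ and a best response to $\mathbb E[\theta g]$. Repeating the last weight does not change the cost.

**Lemma 2.3** (Proof in Appendix B)**.** Given a trial of length $T$ and cost $\Gamma$, some $T$-round BIC algorithm observes all of $Y_1,\dots,Y_T$ on an event of probability $e^{-\Gamma}$ determined by its private randomness.

A trial finds a new direction whenever its weight cancels the mean in the directions already measured. The next lemma bounds how often this must happen. Let $k_0=Cdr^{-2}\log(2/r)$, with $C$ large.

**Lemma 2.4** (Proof in Appendix B)**.** Consider a trial with last weight $\bar g$, an integer $N\ge1$, and $q\in(0,1)$. Suppose the following holds for every nonzero subspace $S$ and every $\hat\theta=\Pi_S\theta+\zeta$, where $\zeta$ is an independent centered Gaussian on $S$ with covariance at most $I/N$. Some function $g$ of $\hat\theta$ and the trial's observations satisfies
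$$q\bar g\le g\le\bar g/q,\qquad\Pi_S\mathbb E[\theta g]=0.$$
Then the trial extends to a spanning trial, with extra length at most $k_0N$ and extra cost at most $2k_0\log(1/q)$.

Starting from the prior, this lemma costs about $L$ per dimension. Starting from a balanced trial, it costs only a constant per dimension.

### 2.3 Balancing Without Dependence on the Dimension

Condition 1 gives a density $g^*(\theta)\le e^L$ under which $\theta$ has mean zero. We would like to play the martingale $G_t=\mathbb E[g^*\mid Y_1,\dots,Y_t]$, but each of its steps could cost about $L$. Instead we follow it with a weight that grows by a factor of at most $e^2$ per round. The total mass lost by lagging behind is at most the entropy gained by $G_t$, which is at most $L$.

We run $J$ epochs of about $L$ rounds, catching up with $G_t$ between epochs. Most epochs gain entropy $O(L/J)$. When $J\ge L^{1/3}$, each such epoch produces a weight $g$ with $|\mathbb E[\theta g]|\lesssim L^{1/6}$. On the ball, these vectors can be made nearly orthogonal across epochs, so averaging about $L^{1/3}$ of them gives a balanced weight. The total length and cost are about $L^{4/3}$.

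### 2.4 Exponential Growth

Let $\mathcal Z_t$ be the set of vectors $\mathbb E[(\theta-m)\mathbf 1_E]$, where $E$ ranges over events determined by any $t$-round BIC algorithm. Mixtures of BIC algorithms are BIC, so $\mathcal Z_t$ is convex. To show that it contains a ball, we may therefore use a different algorithm for each direction. The radius of this ball then doubles in a number of rounds that does not depend on $d$.

### 2.5 The Lower Bound

The hard prior contains a chain of $n$ rare events, in the spirit of chain constructions for first-order optimization [Nes04]. Only evidence about one event can make the next coordinate attractive, so each link delays exploration by $\Omega(L)$ rounds. The jumps along the chain have size $n^{3/2}$, and sub-gaussianity permits this when $n^3\le L$.

## 3 Main Results

Assumptions 1.2 and 1.6 are in force in this section. Propositions 3.2 and 3.4 do not use condition 1, and they hold for any $\tau$ satisfying (1).

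### 3.1 Propositions

**Proposition 3.1** (Proof in Appendix C)**.** Let $L'=L+\log(K/c_d)$. There is a spanning trial of length $O(k_0L'/c_d^2)$ and cost $O(k_0L')$.

**Proposition 3.2** (Proof in Appendix C)**.** A balanced trial extends to a spanning trial, with extra length $O(k_0/c_{\rm v})$ and extra cost $O(k_0)$.

**Proposition 3.3** (Proof in Appendix D)**.** There is a balanced trial with length and cost $\lesssim L^2$. If $\mathcal A=B$, there is one with length and cost $\lesssim L^{4/3}$.

**Proposition 3.4** (Proof in Appendix E)**.** If there is a spanning trial of length $T$ and cost $\Gamma$, then
$$T^*(\mu,\lambda)\le T+O\Big(\frac{K^2}{r^4c_{\rm v}^2}\Big(\Gamma+\log\frac2{c_{\rm v}}\Big)+\frac{K^2}{r^4\kappa^2}\,d\lambda\Big).$$
The algorithm also returns an estimate of $\theta$ whose error is independent of $\theta$ and is centered Gaussian with covariance at most $I/\lambda$.

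### 3.2 Proof of Theorems 1.3 and 1.7

Proposition 3.1 gives a spanning trial with length and cost $\lesssim dL$. Propositions 3.2 and 3.3 give one with length and cost $\lesssim d+L^2$, or $\lesssim d+L^{4/3}$ on the ball. Apply Proposition 3.4 to the better trial, and use $\lambda\ge1$. ∎

For the ball, Propositions 3.1 and 3.4 also give the explicit bound
$$T^*(\mu,\lambda)=O\Big(dL'\Big(\frac1{c_d^2}+\frac{K^2}{c_{\rm v}^2}\Big)+d\lambda\,\frac{K^4}{c_{\rm v}^2}\log\frac{2K}{c_{\rm v}}\Big).$$
This improves on [SS25, Theorem 3.4] also when $c_d$ and $c_{\rm v}$ shrink with $d$.

## 4 Discussion

The end-to-end regret guarantee in [SS25] uses Thompson sampling and is only approximately BIC. For the priors of Theorem 1.5, exploration is fast enough to use the explore-then-exploit argument of Rusmevichientong and Tsitsiklis [RT10] instead. Define the Bayesian regret as $\mathbb E\sum_{t\le T}(|\theta|-\langle A_t,\theta\rangle)$.

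**Corollary 4.1** (Proof in Appendix G)**.** In the setting of Theorem 1.5 with $d\ge2$, for each horizon $T$ there is a BIC algorithm with Bayesian regret $O_\beta(d^3+d\sqrt T)$. For $\mu=N(e_1,I/d)$ and large $d$, every BIC algorithm has Bayesian regret $\Omega(\min\{T,d^3\})$.

The term $d\sqrt T$ is the optimal rate on the sphere without incentive constraints [RT10].

Three questions remain open. We have not found the optimal dependence on $K,c_d,c_{\rm v}$ for general priors. For general bodies, Theorem 1.7 matches the lower bound when $L\ge d^3$, but we do not know whether its $L^2$ term can be reduced. Finally, as in [SS25], our signals come from separation arguments, and we make no claim of computational efficiency.

## A Technical Lemmas

We use the Gibbs variational inequality
$$\mathbb E_P\varphi\le\mathrm{KL}(P\|Q)+\log\mathbb E_Qe^\varphi.\tag{2}$$
Taking $\varphi$ linear shows that if $w$ is a standard Gaussian vector under $Q$, then
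$$|\mathbb E_Pw|^2\le2\,\mathrm{KL}(P\|Q).\tag{3}$$

**Lemma A.1.** Let $\mathcal C$ be a convex subset of a Euclidean space. If $\sup_{z\in\mathcal C}\langle v,z\rangle\ge\delta$ for all unit $v$, then $\mathcal C$ contains every point of norm less than $\delta$.

*Proof.* If $x\notin\mathcal C$, separation gives a unit $v$ with $\sup_{z\in\mathcal C}\langle v,z\rangle\le\langle v,x\rangle\le|x|$. ∎

**Lemma A.2.** Let $X=\langle v,\theta-m\rangle$ with $|v|=1$, and let $\zeta\sim N(0,\sigma^2)$ be independent. Then
$$\mathbb E[X\mathbf 1\{X+\zeta>0\}]\ge\min\{c_{\rm v}/(8\sigma),\kappa\}.$$

*Proof.* The left side equals $\mathbb E[X(\Phi(X/\sigma)-\frac12)]$, where $\Phi$ is the Gaussian distribution function. The integrand is nonnegative and nonincreasing in $\sigma$, so we may assume $\sigma\ge1/\tau$. Since $\Phi(x)-\frac12\ge x/4$ on $[0,1]$, the expectation is at least $\mathbb E[X^2\mathbf 1\{|X|\le\sigma\}]/(4\sigma)$. By (1), this is at least $c_{\rm v}/(8\sigma)$. ∎

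**Lemma A.3.** Suppose $m\ne0$, $|v|=1$ and $0<s\le r/2$. There are $\gamma\in[\frac12,\frac32]$ and $u\in\mathbb R^d$ with $|u|\le8Ks/r^2$ such that $b=(a_*+sv)/\gamma$ is a best response to $m+u$.

*Proof.* The gauge of $\mathcal A$ is $1/r$-Lipschitz and equals $1$ at $a_*$. Let $\gamma$ be its value at $a_*+sv$. Then $|\gamma-1|\le s/r$, the point $b$ lies on $\partial\mathcal A$, and $|b-a_*|\le|\gamma-1|+s\le2s/r$.

Let $\hat m=m/|m|$, and let $\nu$ be a unit outer normal at $b$. The ball in Assumption 1.6 must have center $a_*-r\hat m$, so $a_*-r\hat m+r\nu\in\mathcal A$. Also $\langle\hat m,b-a_*\rangle\le0$. Hence
$$\tfrac r2|\nu-\hat m|^2=r(1-\langle\nu,\hat m\rangle)\le\langle\nu,b-a_*\rangle\le\langle\nu-\hat m,b-a_*\rangle.$$
Thus $|\nu-\hat m|\le4s/r^2$. Take $u=|m|(\nu-\hat m)$. ∎

## B Proofs of Lemmas 2.1, 2.3 and 2.4

*Proof of Lemma 2.1.* For fixed $a\in\mathcal A$ we have $\mathbb E[\langle A_t-a,\theta\rangle\mid\psi]\ge0$. Condition on $A_t$, and let $a$ range over a countable dense set. ∎

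*Proof of Lemma 2.3.* Put $f_t=g_t/\prod_{s=1}^t\|g_s/g_{s-1}\|_\infty$. Then
$$1=f_0\ge f_1\ge\dots\ge f_{T-1}\ge e^{-\Gamma}.$$
Draw $U$ uniformly from $[0,1]$, and let $E_t=\{U\le f_t\}$. In round $t+1$, recommend $a_{t+1}$ on $E_t$, and a fixed best response to $\mathbb E[\theta\mathbf 1_{E_t^c}]$ otherwise.

The algorithm can decide whether $E_t$ holds. On $E_{t-1}$ it has seen $Y_1,\dots,Y_t$, and outside $E_{t-1}$ the event $E_t$ fails. Since $\mathbb E[\theta\mathbf 1_{E_t}]$ is a positive multiple of $\mathbb E[\theta g_t]$, Lemma 2.1 applies with $\psi=\mathbf 1_{E_t}$. The required event is $\{U\le e^{-\Gamma}\}$. ∎

*Proof of Lemma 2.4.* We add stages, each repeating one weight and one action for $N$ rounds. Let $M$ be the sum of $a^{\otimes2}$ over the completed stages, with one term per stage. Let $S$ be the span of the eigenvectors of $M$ with eigenvalue at least $1$. Stop when $S=\mathbb R^d$.

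Least squares on the completed stages estimates $\Pi_S\theta$ with independent Gaussian error of covariance at most $I/N$. In the next stage, play the weight $g$ given by the hypothesis, or $g=\bar g$ if $S=\{0\}$. Then $z=\mathbb E[\theta g]$ lies in $S^\perp$. If $z\ne0$, a best response $a$ has $\langle a,z\rangle\ge r|z|$. If $z=0$, choose $a\in S^\perp$ of norm $r$. In both cases $|\Pi_{S^\perp}a|\ge r$.

We use the standard determinant potential (see [APS11]). Each stage multiplies $\det(I+M)$ by $1+a^\top(I+M)^{-1}a\ge1+r^2/2$. After $k$ stages,
$$(1+r^2/2)^k\le\det(I+M)\le(1+k/d)^d,$$
which forces $k\le k_0$. Each stage after the first adds at most $2\log(1/q)$ to the sum in the cost. The last term of the cost increases by at most $\log(1/q)$. ∎

## C Proofs of Propositions 3.1 and 3.2

*Proof of Proposition 3.1.* The choice of weight follows [SS25, Section 2.2]. We apply Lemma 2.4 to a one-round trial, so $\bar g=1$, with
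$$N=\Big\lceil\frac8{c_d^2}\log\frac{8K}{c_d\epsilon_d}\Big\rceil,\qquad q=\frac{c_d\epsilon_d}{20K}.$$
For a unit $v\in S$, consider separately the events $\langle v,\theta\rangle\ge c_d$ and $\langle v,\theta\rangle<0$. This gives
$$\mathbb E\big[\langle v,\theta\rangle\mathbf 1\{\langle v,\hat\theta\rangle\ge c_d/2\}\big]\ge\frac{c_d\epsilon_d}2-2Ke^{-Nc_d^2/8}\ge\frac{c_d\epsilon_d}4.$$
Since $|2qm|<c_d\epsilon_d/4$, Lemma A.1 gives a $[0,1]$-valued $\phi(\hat\theta)$ with $\Pi_S\mathbb E[\theta\phi]=-2q\Pi_Sm$. Take $g=q+\phi/2$. ∎

*Proof of Proposition 3.2.* We apply Lemma 2.4 with $q=1/2$ and $N=\lceil2/c_{\rm v}\rceil\ge\tau^2$. For a unit $v\in S$, let $E=\{\langle v,\hat\theta-m\rangle>0\}$. Lemma A.2 gives
$$\mathbb E[\langle v,\theta\rangle(\mathbf 1_E-\mathbb P(E))]\ge\kappa.$$
Let $\alpha=\inf\bar g$. Since the trial is balanced, Lemma A.1 gives a $[-1,1]$-valued $\phi(\hat\theta)$ with $\Pi_S\mathbb E[\theta\phi]=-(2/\alpha)\Pi_S\mathbb E[\theta\bar g]$. Take $g=\bar g+\alpha\phi/2$. ∎

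## D Proof of Proposition 3.3

Put $\alpha=c_d/(5K)$ and $\rho=\alpha\kappa/4$. It suffices to reach a weight $g\ge\alpha$ with $|\mathbb E[\theta g]|\le\rho$, and then play it once.

### D.1 The target density

Consider the convex set of vectors $\mathbb E[\theta g(\theta)]$ with $0\le g\le e^L$ and $\mathbb Eg=1$. Conditioning on $\{\langle v,\theta\rangle\ge c_d\}$ shows that Lemma A.1 applies with $\delta=c_d$. So some such $g$ has $\mathbb E[\theta g]=-\chi m$, where $\chi=c_d/(4K)$. Then $g^*=(g+\chi)/(1+\chi)$ satisfies
$$\alpha\le g^*\le e^L,\qquad\mathbb Eg^*=1,\qquad\mathbb E[\theta g^*]=0.$$
In particular $\mathbb E[Y_tg^*]=0$ for every observation of every trial.

We also need a truncation estimate. Let $X$ be an observation $Y_t$, or $\langle v,\theta\rangle$ for a unit $v$. Then $\mathbb P(|X|>x)\le4e^{-x^2/(8K^2)}$, so $\mathbb E(|X|-D)_+\le11Ke^{-D^2/(8K^2)}$. Choose
$$D=K\sqrt{8\big(L+\log(44K/(r\rho))\big)}\lesssim\sqrt L.$$
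For every random variable $\varphi$ with $|\varphi|\le2e^L$, we obtain
$$|\mathbb E[X\varphi]|\le D\,\mathbb E|\varphi|+r\rho/2,\qquad\text{and hence}\qquad|\mathbb E[\theta\varphi]|\le D\,\mathbb E|\varphi|+1.\tag{4}$$

### D.2 Following the target

An *epoch* of length $n$ extends a possibly empty trial as follows. Number its rounds $1,\dots,n$. Let $\mathcal G_i$ be generated by all earlier observations together with the first $i$ observations of the epoch. Set
$$G_i=\mathbb E[g^*\mid\mathcal G_i],\qquad F_0=G_0,\qquad F_i=\min\{G_i,e^2F_{i-1}\}.$$
Round $i+1$ plays $F_i$. Note that $\alpha\le F_i\le G_i\le e^L$, and that each change from $F_{i-1}$ to $F_i$ costs at most $2$. Write
$$z_i=\mathbb E[\theta F_i],\qquad\delta_i=\mathbb E[G_i-F_i],\qquad H_i=\mathbb E[G_i\log G_i],\qquad\Delta=H_n-H_0.$$
By Jensen's inequality, $H$ is nondecreasing along the whole trial and lies in $[0,L]$.

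**Lemma D.1.** $\sum_{i=0}^{n}\delta_i\le\Delta$.

*Proof.* Let $W_i=\log(G_i/F_i)$ and $x_i=G_i/G_{i-1}$. Then $W_0=0$ and $W_i=(W_{i-1}+\log x_i-2)_+$, which is Lindley's recursion for a queue. Checking the cases $W_i>0$ and $W_i=0$ gives
$$\mathbf 1\{W_i>0\}\le W_{i-1}-W_i+(\log x_i-1)_+.$$
Also $\delta_i\le\mathbb E[g^*\mathbf 1\{W_i>0\}]$. Sum over $i$ and use $x(\log x-1)_+\le x\log x-x+1$:
$$\sum_i\delta_i\le\sum_{i=1}^n\mathbb E[G_i(\log x_i-1)_+]\le\sum_{i=1}^n\mathbb E[G_{i-1}(x_i\log x_i-x_i+1)].$$
By the martingale property, the $i$th term on the right equals $H_i-H_{i-1}$. ∎

### D.3 General action sets

Run a single epoch of length $n$. By Lemma D.1, some $i<n$ has $\delta_i+H_{i+1}-H_i\le2L/n$. The noise $w_{i+1}$ is independent of $F_i$, and $\mathbb E[Y_{i+1}G_{i+1}]=0$. Therefore
$$r|z_i|\le\langle a_{i+1},z_i\rangle=\mathbb E[Y_{i+1}(F_i-G_{i+1})].$$
Pinsker's inequality gives $\mathbb E|G_{i+1}-G_i|\le\sqrt{2(H_{i+1}-H_i)}$. By (4),
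$$r|z_i|\le D\big(2L/n+2\sqrt{L/n}\big)+r\rho/2.$$
For a suitable $n\lesssim L^2$ this yields $|z_i|\le\rho$. End the trial with the weight $F_i$. Its cost is at most $2n+\log(1/\alpha)\lesssim L^2$.

### D.4 The ball

Let $n=\lceil L\rceil$ and $J=\lceil QL^{1/3}\rceil$, where $Q\ge1$ is chosen below. Implicit factors do not depend on $Q$. Run $J$ epochs of length $n$. After epoch $j$, play the following weight for $n$ further rounds, with one action $u_j$:
$$\bar g_j=\bar F+\mathbb E[G_0-\bar F\mid\mathcal G_0],\qquad\bar F=\frac1n\sum_{i<n}F_i.$$
Here the indices refer to epoch $j$. The correction term lies in $[0,G_0]$, and by Lemma D.1 its mean is at most $\Delta/n$. Thus
$$\alpha\le\bar g_j\le2e^L,\qquad\mathbb E[\bar g_j\mid\mathcal G_0]=G_0.\tag{5}$$
Put $y_j=\mathbb E[\theta\bar g_j]$. Because $\mathcal A=B$, we have $y_j=|y_j|u_j$ and $z_i=|z_i|a_{i+1}$.

Call an epoch *good* if $\Delta\le2L/J$. This is a deterministic property, and at least $J/2$ epochs are good.

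**Within an epoch.** For $1\le s\le i$ we have $\mathbb E[Y_sG_i]=0$, so $\langle a_s,\mathbb E[\theta G_i]\rangle=-\mathbb E[w_sG_i]$. The noises of the epoch are independent standard Gaussians under $G_0\,d\mathbb P$. The relative entropy of $G_i\,d\mathbb P$ with respect to this measure is $H_i-H_0$. By (3),
$$\sum_{s=1}^i\langle a_s,\mathbb E[\theta G_i]\rangle^2\le2\Delta.$$
By (4), $|z_i|\le2D$ and $|z_i-\mathbb E[\theta G_i]|\le D\delta_i+1$. Let $Z_i=z_0+\dots+z_{i-1}$ and $Z_*=\max_{i\le n}|Z_i|$. Cauchy–Schwarz gives
$$\langle Z_i,z_i\rangle\le2D\sqrt{2n\Delta}+Z_*(D\delta_i+1).$$
Summing the identity $|Z_{i+1}|^2-|Z_i|^2=|z_i|^2+2\langle Z_i,z_i\rangle$, we get
$$Z_*^2\le4nD^2+4nD\sqrt{2n\Delta}+2Z_*(D\Delta+n).$$
Solve this quadratic inequality, and apply (4) to the correction term in $\bar g_j$:
$$|y_j|\le\frac{Z_*}n+\frac{D\Delta}n+1\le C\Big(\frac D{\sqrt n}+D^{1/2}\Big(\frac\Delta n\Big)^{1/4}+\frac{D\Delta}n+1\Big).$$
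A good epoch has $\Delta/n\le2L^{-1/3}$. So all good epochs satisfy $|y_j|\le\Lambda$ for some $\Lambda\lesssim L^{1/6}$.

**Across epochs.** The average of the $n$ observations after epoch $k$ is $\bar Y_k=\langle u_k,\theta\rangle+\bar w_k$, where the $\bar w_k\sim N(0,1/n)$ are independent. For $k<j$, (5) gives $\mathbb E[\bar Y_k\bar g_j]=\mathbb E[\bar Y_kg^*]=0$. By (3),
$$\sum_{k<j}\langle u_k,y_j\rangle^2=\sum_{k<j}\mathbb E[\bar w_k\bar g_j]^2\le\frac2n\log(2e^L)\le4.$$
Let $g$ be the average of $\bar g_j$ over the $J'\ge J/2$ good epochs. Expanding the square and applying Cauchy–Schwarz to the cross terms gives
$$|\mathbb E[\theta g]|^2\le\frac{\Lambda^2}{J'}+\frac{4\Lambda}{\sqrt{J'}}\lesssim Q^{-1/2}.$$
Hence some $Q\lesssim1$ gives $|\mathbb E[\theta g]|\le\rho$. Also $g\ge\alpha$. End the trial with this weight.

The length is $2nJ+1$. The changes of weight within epochs cost at most $2nJ$ in total. There are $O(J)$ other terms in the cost, each at most $\log(2e^L/\alpha)$. So length and cost are $\lesssim L^{4/3}$. ∎

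## E Proof of Proposition 3.4

If $m=0$, every deterministic action sequence is BIC, and we cycle through $re_1,\dots,re_d$. Assume $m\ne0$.

The set $\mathcal Z_t$ of Section 2.4 is convex. Indeed, choosing between two BIC algorithms by a private coin is BIC, by Lemma 2.1 with $\psi=(\text{coin},A_t)$. Let
$$\ell_t=\inf_{|v|=1}\ \sup_{z\in\mathcal Z_t}\langle v,z\rangle.$$
By Lemma A.1, $\mathcal Z_t$ contains every vector of norm less than $\ell_t$.

**Starting.** On the event of Lemma 2.3, least squares estimates $\theta$ with Gaussian error of covariance at most $I$. Lemma A.2 gives $\ell_T\ge e^{-\Gamma}\min\{c_{\rm v}/8,\kappa\}$.

**Doubling.** Let $N=\lceil(1600K/(r^2c_{\rm v}))^2\rceil$. We claim that if $\ell_t\ge\delta$ with $0<\delta\le1$, then
$$\ell_{t+2N}\ge\min\{2\delta,\kappa/2\}.\tag{6}$$
Fix a unit $v$, and apply Lemma A.3 with $s=r^2\delta/(25K)$ to get $b,\gamma,u$. Since $|3u|<\delta$, some $t$-round BIC algorithm determines an event $E$ with $\mathbb E[(\theta-m)\mathbf 1_E]=3u$. Run it, draw a fresh uniform $U\in[0,1]$, and let
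$$E'=\big\{U\le\tfrac34+\tfrac14(\mathbf 1_E-\mathbb P(E))\big\}.$$
Then $E'\supseteq\{U\le\frac12\}$ and $\mathbb E[\theta\mathbf 1_{E'}]=\frac34(m+u)$. For $N$ rounds, recommend $b$ on $E'$ and a best response to $\mathbb E[\theta\mid(E')^c]$ otherwise. Then recommend $a_*$ for $N$ rounds. All these rounds are BIC.

Let $\bar R$ and $\bar R_*$ be the average rewards of the two blocks. On $\{U\le\frac12\}$,
$$(\gamma\bar R-\bar R_*)/s=\langle v,\theta\rangle+\zeta,$$
where $\zeta$ is an independent centered Gaussian of variance at most $4/(s^2N)$. Let $E''$ be the event that $U\le\frac12$ and this statistic exceeds $\langle v,m\rangle$. By Lemma A.2,
$$\langle v,\mathbb E[(\theta-m)\mathbf 1_{E''}]\rangle\ge\tfrac12\min\{c_{\rm v}s\sqrt N/16,\kappa\}\ge\min\{2\delta,\kappa/2\}.$$
This proves (6). Therefore $\ell_{T'}\ge\kappa/2$ at some time $T'=T+O(N(\Gamma+\log(2/c_{\rm v})))$.

**Exploring.** Put $s=r^2\kappa/(50K)$, and apply Lemma A.3 with $v=e_i$ to get $b_i,\gamma_i,u_i$. For each $i\le d$, some $T'$-round BIC algorithm determines an event $E_i$ with $\mathbb E[(\theta-m)\mathbf 1_{E_i}]=3u_i$. Draw $\iota$ uniformly from $\{1,\dots,d\}$ and run algorithm $\iota$.

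Then repeat the following block of $3d$ rounds. Label its first $2d$ rounds by a uniformly random permutation of $1,\dots,2d$.

- In a round with label $i\le d$, set $\psi=i$.
- In a round with a larger label, set $\psi=\iota$ with probability $\frac12(1+\mathbf 1_{E_\iota}-p_\iota)$, where $p_i=\mathbb P(E_i)$. Otherwise set $\psi=0$.

Recommend $b_\psi$ if $\psi\ge1$, and a best response to $\mathbb E[\theta\mid\psi=0]$ otherwise. In the last $d$ rounds, recommend $a_*$. This is BIC because, in each of the first $2d$ rounds,
$$\mathbb E[\theta\mathbf 1\{\psi=i\}]=\frac m{2d}+\frac{m+3u_i}{4d}=\frac3{4d}(m+u_i).$$

Each block contains one scheduled play of every $b_i$ and $d$ plays of $a_*$. For all $x\in\mathbb R^d$,
$$s^2|x|^2=\sum_i\langle\gamma_ib_i-a_*,x\rangle^2\le4\sum_i\big(\langle b_i,x\rangle^2+\langle a_*,x\rangle^2\big).$$
So $\lceil4\lambda/s^2\rceil$ blocks give $\lambda$-spectral exploration with certainty. The scheduled rounds depend only on private randomness, so least squares on them gives the stated estimate. ∎

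## F Proof of Theorem 1.4

The bound $d\lambda$ follows by taking traces. We prove the other term for $L$ larger than an absolute constant.

### F.1 The prior

Index the coordinates by $0,\dots,d-1$, and set
$$n=\min\{d-1,\lfloor L^{1/3}\rfloor\},\qquad h=2n^{3/2},\qquad\epsilon=e^{-L/2}.$$
Let $s_0,\dots,s_{d-1}$ be uniform signs and $b_0,\dots,b_n$ be Bernoulli$(\epsilon)$ variables, all independent. Put $\xi_k=s_k$ for $k=0$ and for $k>n$. For $1\le k\le n$, use a stopped random walk:
$$\xi_k=s_k\mathbf 1\{|\xi_1+\dots+\xi_{k-1}|<2\sqrt n\}.$$
Define
$$x_0=-2e_0+2\sqrt n\,e_1,\qquad x_j=h(e_{j+1}-e_j)\quad(1\le j<n),\qquad x_n=-he_n,$$
$$\theta=e_0+\frac\xi8+\sum_{j=0}^n(b_j-\epsilon)x_j.$$
Each $x_j$ is supported on coordinates in $\{j,j+1\}$, and $|x_j|^2\le2h^2$.

*Condition 2.* The $\xi_k$ are martingale differences. By Kolmogorov's inequality, the walk stops with probability at most $1/4$. Hence $\mathrm{Cov}(\xi)\succeq\frac34I$ and $\mathrm{Cov}(\theta)\succeq\frac3{256}I$.

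*Condition 3.* Successive conditioning gives $\mathbb Ee^{\langle u,\xi\rangle}\le e^{|u|^2/2}$. We also have $\log\mathbb Ee^{y(b_j-\epsilon)}\le4y^2/L$ for all real $y$. Indeed, the left side is at most $\epsilon(e^y-1-y)\le e^{-L/4}y^2/2$ when $y\le L/4$, and at most $y$ otherwise. Finally,
$$\sum_j\langle u,x_j\rangle^2\le4h^2|u|^2\le16L|u|^2.$$
So $\mathbb Ee^{\langle u,\theta-e_0\rangle}\le e^{65|u|^2}$, which gives an absolute constant $K_0$.

*Condition 1.* The identity $\frac12x_0+\frac1{2n}\sum_{j=1}^nx_j=-e_0$ writes $-e_0$ as a convex combination of the $x_j$. So for each unit $u$, some $j$ has $\langle u,e_0+x_j\rangle\ge0$. With probability at least $\epsilon/2$, the bit $b_j$ equals $1$ and all other bits equal $0$.

The variable $\langle u,\xi\rangle$ is independent of the bits, with mean zero, variance at least $3/4$ and bounded fourth moment. It therefore exceeds some absolute $c>0$ with probability at least $c$. When both events hold,
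$$\langle u,\theta\rangle\ge c/8-\epsilon\sum_j|x_j|\ge c/16.$$
Their joint probability is at least $c\epsilon/2\ge e^{-L}$.

### F.2 Information moves slowly along the chain

Fix a BIC algorithm. Let $\Pi_k$ project onto the coordinates $k,\dots,d-1$, and put
$$q_k(t)=\mathbb E|\Pi_kA_t|^2,\qquad Q_k(t)=\sum_{i\le t}q_k(i).$$
Let $\mathcal F_t$ consist of the private randomness and the first $t$ rewards. Fix $1\le k\le n$.

**The incentive constraint.** Let $v=e_0+n^{-1/2}(e_1+\dots+e_n)$, so $|v|\le2$. We have $\langle v,x_j\rangle=0$ for $j<n$, and $\langle v,x_n\rangle=-2n$. The stopping rule gives $|\langle v,\xi\rangle|\le4$. Hence
$$\langle v,\theta\rangle\ge\tfrac12-2n(b_n-\epsilon).$$
On the ball, BIC implies that $z=\mathbb E[\theta\mid A_t]$ satisfies $z=|z|A_t$. Therefore
$$\mathbb E\langle\Pi_kA_t,\theta\rangle=\mathbb E\big[|z|\,|\Pi_kA_t|^2\big]\ge\tfrac12\mathbb E\big[\langle v,\theta\rangle|\Pi_kA_t|^2\big].$$
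With $X=\langle\Pi_kA_t,\xi\rangle$, this gives
$$\frac{q_k(t)}4\le\frac{\mathbb EX}8+\sum_{j=k-1}^n\mathbb E\big[(b_j-\epsilon)\langle\Pi_kA_t,x_j\rangle\big]+n\,\mathbb E\big[(b_n-\epsilon)|\Pi_kA_t|^2\big].\tag{7}$$

**The bits.** Let $P^0$ and $P^1$ be the laws of $A_t$ given $b_j=0$ and $b_j=1$. Condition on the signs, the other bits and the private randomness, and apply the chain rule to the rewards:
$$\mathrm{KL}(P^0\|P^1)\le\frac12\sum_{i<t}\mathbb E[\langle A_i,x_j\rangle^2\mid b_j=0]\le2h^2Q_j(t-1).$$
Recall that $\int(\sqrt{dP^0}-\sqrt{dP^1})^2\le\mathrm{KL}(P^0\|P^1)$. For any bounded $\varphi=\varphi(A_t)$, Cauchy–Schwarz then gives
$$|\mathbb E^1\varphi-\mathbb E^0\varphi|^2\le2\,\mathrm{KL}(P^0\|P^1)\,(\mathbb E^0\varphi^2+\mathbb E^1\varphi^2)\le4h^2Q_j(t-1)\,\mathbb E\varphi^2/\epsilon.$$
Since $\mathbb E[(b_j-\epsilon)\varphi]=\epsilon(1-\epsilon)(\mathbb E^1\varphi-\mathbb E^0\varphi)$, we conclude that
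$$|\mathbb E[(b_j-\epsilon)\varphi]|\le2h\sqrt{\epsilon\,Q_j(t-1)\,\mathbb E\varphi^2}.$$
Now $Q_j\le Q_{k-1}$ for $j\ge k-1$, and $nh^2\le4L^{4/3}$. So for large $L$, the terms of (7) that involve bits sum to at most
$$Cnh^2\sqrt{\epsilon\,Q_{k-1}(t-1)q_k(t)}\le\sqrt{\eta\,Q_{k-1}(t-1)q_k(t)},\qquad\eta=e^{-L/4}.\tag{8}$$

**The signs.** Let $I_k(t)=I(s_{\ge k};\mathcal F_t\mid s_{<k},b)$ be the conditional mutual information. Let $P$ be the law of $(s,b,\mathcal F_{t-1})$. Let $\tilde P$ be the law obtained by resampling $s_{\ge k}$ independently. Then $I_k(t-1)=\mathrm{KL}(P\|\tilde P)$.

Write $\omega=|\Pi_kA_t|\le1$. Under $\tilde P$, and conditionally on $(s_{<k},b,\mathcal F_{t-1})$, the mean of $e^{yX}$ is at most $e^{y^2\omega^2/2}$. Averaging over $y\sim N(0,1/2)$ bounds the conditional mean of $e^{X^2/4}$ by $(1-\omega^2/2)^{-1/2}\le e^{\omega^2/2}$. Apply (2) to $yX-y^2\omega^2/2$ and optimize over $y$, then apply it to $X^2/4-\omega^2/2$:
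$$\mathbb EX\le\sqrt{2I_k(t-1)q_k(t)},\qquad\mathbb EX^2\le4I_k(t-1)+2q_k(t).\tag{9}$$
Given $(s_{<k},b,\mathcal F_{t-1})$, the reward $R_t$ is a known quantity plus $X/8+w_t$. The Gaussian channel bound therefore gives
$$I_k(t)-I_k(t-1)\le\tfrac12\mathbb E(X/8)^2\le I_k(t-1)+q_k(t).\tag{10}$$

**The recursion.** Combining (7), (8) and (9),
$$q_k(t)\le I_k(t-1)+32\eta\,Q_{k-1}(t-1).$$
Put $V_k=I_k+Q_k$ for $k\ge1$, and $V_0(t)=t\ge Q_0(t)$. By (10),
$$V_k(t)\le4V_k(t-1)+64\eta\,V_{k-1}(t-1),\qquad V_k(0)=0.$$
Induction on $t$ gives $V_k(t)\le68^t\eta^k$.

If $1$-spectral exploration holds at time $T$ with probability at least $1/2$, then $Q_n(T)\ge1/2$. Hence $T\log68\ge nL/4-\log2$, so $T=\Omega(L\min\{d,L^{1/3}\})$. ∎

## G Proofs of Theorem 1.5 and Corollary 4.1

In the upper bounds below, constants may depend on $\beta$. We use the following standard facts (see [SW14] and the proof of [SS25, Proposition 1.5]).

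- For unit $v$, the variable $X_v=\sqrt d\langle v,\theta-m\rangle$ has a density $e^{-W}$ with $1/\beta\le W''\le\beta$.
- Consequently $\mathbb Ee^{yX_v}\le e^{\beta y^2/2}$, and $\mathbb P(X_v\ge x)\ge e^{-Cx^2}$ for $x\ge1$.
- A log-concave density $e^{-W}$ on $\mathbb R$ with $W''\le b$ has variance at least $1/b$.

So we may take $K=O(1)$, $c_{\rm v}=1/(\beta d)$ and $\tau=c\sqrt d$ in (1). Then $\kappa$ is of order $d^{-1/2}$.

### G.1 A balanced trial of cost $O(d)$

Start with $g^{(0)}=1$. At stage $k$, let $z_k=\mathbb E[\theta g^{(k)}]$ and play $g^{(k)}$ for $d$ rounds. Stop if $|z_k|<\kappa/4$. Otherwise the action is $a=z_k/|z_k|$, and the average observation reveals $X+w$, where $X=X_{-a}$ and $w\sim N(0,1)$ is independent.

For a threshold $x_k\ge1$, let $E=\{X+w\ge x_k\}$ and $y=\mathbb E[\theta\mid E]-m$. Then $\mathbb P(E)\ge e^{-Cx_k^2}$, so (2) gives $|y|\le Cx_k/\sqrt d$.

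The derivative of $u\mapsto\mathbb E[X\mid X+w=u]$ is the posterior variance, which is at least $1/(1+\beta)$. Thus $\mathbb E[X\mid X+w]-(X+w)/(1+\beta)$ is a mean-zero nondecreasing function of $X+w$. Its mean given $E$ is nonnegative, so
$$-\langle a,y\rangle\ge\frac{x_k}{(1+\beta)\sqrt d}.$$
Set
$$\eta_k=-\frac{\langle z_k,y\rangle}{|y|^2},\qquad g^{(k+1)}=g^{(k)}+\eta_k\Big(\frac{\mathbf 1_E}{\mathbb P(E)}-1\Big).$$
Then $z_{k+1}=z_k+\eta_ky$. The two bounds on $y$ give $0\le\eta_k\le C\sqrt d\,|z_k|/x_k$ and $|z_{k+1}|\le\omega^2|z_k|$, for some $\omega\in(0,1)$ depending only on $\beta$.

Choose $x_k=1+C_1\sqrt d\,\omega^k$, with $C_1$ large enough that $\sum_k\eta_k\le1/2$. All weights are then at least $1/2$, and $g^{(k+1)}/g^{(k)}\le1+1/\mathbb P(E)$. The trial becomes balanced after $O(\log2d)$ stages, at cost $O(1+\sum_kx_k^2)=O(d)$.

Apply Proposition 3.2, and then Proposition 3.4 with $\lambda=d$. After $O(d^3)$ BIC rounds we hold $\hat\theta=\theta+N(0,I/d)$, adding independent noise if necessary to make the covariance exact.

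### G.2 Exploring at the unconstrained rate

Let $Z=\mathbb E[\theta\mid\hat\theta]-m$. By Jensen's inequality, $\sqrt dZ$ is $O(1)$-sub-gaussian. Comparing with the best linear predictor in each direction gives $\mathrm{Cov}(\sqrt dZ)\succeq cI$.

Take $n=C_2d$ independent copies $Z_1,\dots,Z_n$ of $Z$, with average $\bar Z$. For a large integer $C_2$, the sample covariance bound for sub-gaussian vectors [Ver18, Theorem 4.6.1] gives $\sum_iZ_i^{\otimes2}\succeq cC_2I$ with probability at least $0.9$. Also $\mathbb E[n|\bar Z|^2]=\mathbb E|Z|^2=O(1)$, uniformly in $C_2$, and
$$\sum_i(m+Z_i/3)^{\otimes2}\succeq\frac19\Big(\sum_iZ_i^{\otimes2}-n\bar Z^{\otimes2}\Big).$$
By Markov's inequality, for large $C_2$ the left side is at least $I$ with probability at least $0.8$.

Sub-gaussianity gives $\mathbb P(|Z|>x)\le e^{-cdx^2}$ for $x\ge C$, so $\max_i|Z_i|=O(1)$ with probability at least $0.9$. Thus, with probability at least $1/2$, the best responses $a_i$ to $m+Z_i/3$ satisfy $\sum_ia_i^{\otimes2}\succeq cI$. Call such a tuple *good*.

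Now repeat the following block of $3n$ rounds. Using private randomness, draw two tuples with the above law, coupled so that at least one is always good. Add $n$ entries equal to the actual $Z$, and order all $3n$ entries at random. In the round with entry $\psi$, recommend a best response to $m+\psi/3$.

In each round, $\psi$ equals $Z$ with probability $1/3$ and is an independent copy otherwise. So $\mathbb E[\theta\mid\psi]=m+\psi/3$, and the round is BIC. Each block adds at least $cI$ to the design matrix, so $O(\lambda)$ blocks suffice. This proves $T^*=O(d^3+d\lambda)$.

### G.3 The Gaussian lower bound

Let $\mu=N(e_1,I/d)$, and let $\Pi$ project onto $e_1^\perp$. Fix a BIC algorithm, and put $Q(t)=\sum_{i\le t}\mathbb E|\Pi A_i|^2$ and $z=\mathbb E[\theta\mid A_t]$. Jensen's inequality and a Chernoff bound give $\mathbb P(z_1\le\frac12)\le e^{-d/8}$. When $z_1>\frac12$, BIC gives $|\Pi A_t|\le2|\Pi z|$.

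Given $\theta_1$ and the past, $\Pi\theta$ is Gaussian on $e_1^\perp$ with precision $dI+M$, where $M=\sum_{i<t}(\Pi A_i)^{\otimes2}$. By Jensen's inequality and the law of total variance,
$$\mathbb E|\Pi z|^2\le\mathbb E\,\mathrm{tr}\big(I/d-(dI+M)^{-1}\big)\le Q(t-1)/d^2.$$
Hence $Q(t)\le(1+4/d^2)Q(t-1)+e^{-d/8}$. For $t\le d^3/64$ this gives
$$Q(t)\le d^3e^{-d/16}.\tag{11}$$
For large $d$, this rules out $1$-spectral exploration by time $d^3/64$. Together with the trace bound, it completes the proof of Theorem 1.5. ∎

### G.4 Regret

Run the algorithm of G.1 and G.2 with $\lambda=\sqrt T$. Afterwards, recommend a best response to the full posterior mean, which is BIC. Since $\mathbb E|\theta|=O(1)$, exploration contributes regret $O(d^3+d\sqrt T)$.

Least squares on the good tuples gives an estimate $\tilde\theta$ whose error is independent of $\theta$ and has mean square at most $d/\lambda$. In expectation, each later round does at least as well as the action $\tilde\theta/|\tilde\theta|$. The regret of that action is
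$$\frac{|\theta|}2\left|\frac\theta{|\theta|}-\frac{\tilde\theta}{|\tilde\theta|}\right|^2\le\frac{2|\tilde\theta-\theta|^2}{|\theta|}.$$
The upper bound on $\nabla^2V$ implies that the prior density is at most $(\beta d/2\pi)^{d/2}$. So $\mathbb P(|\theta|\le x)\le(Cx)^d$, and $\mathbb E|\theta|^{-1}=O(1)$ for $d\ge2$. The later rounds therefore contribute $O(Td/\lambda)=O(d\sqrt T)$.

For the lower bound, take $\mu=N(e_1,I/d)$ and $t\le d^3/64$. By (11),
$$\mathbb E\langle A_t,\theta\rangle\le\mathbb E|\theta_1|+\sqrt{Q(t)}=1+o(1)\quad\text{as }d\to\infty.$$
Since $\mathbb E|\theta|\to\sqrt2$, each of these rounds has regret $\Omega(1)$. ∎
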